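\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\del}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{A Short Construction of Asymmetric Self-similar Spirals\\ for the 2-D Incompressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
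We give a short proof of Choi's theorem \cite{Cho25} on self-similar spiral solutions of the two-dimensional Euler equations without rotational symmetry. The linearization at the power-law vortex is inverted by a Neumann series on all angular modes $|n|\geq 2$, and by an explicit formula on the modes $n=\pm1$. This replaces the Fredholm theory and the hypergeometric asymptotics on which the original proof rests.
\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem for an ideal fluid in the plane,
\begin{equation}\label{eq:euler}
\left\vert\begin{array}{rcl}
\del_t u+u\cdot\nabla u+\nabla p&=&0,\\
\nabla\cdot u&=&0,\\
u(t=0)&=&u_0.
\end{array}\right.
\end{equation}
With $\nabla^\perp=(-\del_2,\del_1)$, the vorticity $\omega$ and the stream function $\psi$ obey
\begin{equation}\label{eq:vort}
\left\vert\begin{array}{rcl}
\del_t\omega+u\cdot\nabla\omega&=&0,\\
u=\nabla^\perp\psi,\ \ \Delta\psi&=&\omega,\\
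\omega(t=0)&=&\omega_0.
\end{array}\right.
\end{equation}
By a \emph{weak solution} of \eqref{eq:euler} we mean a divergence-free $u\in L^2_\loc([0,\infty)\times\R^2)$ such that
\begin{equation}\label{eq:weaku}
\int_{\R^2}u_0\cdot\varphi(0,\cdot)\,dx+\int_0^\infty\!\!\int_{\R^2}u\cdot\del_t\varphi+(u\otimes u):\nabla\varphi\,dx\,dt=0
\end{equation}
whenever $\varphi\in C_c^\infty([0,\infty)\times\R^2;\R^2)$ is divergence-free. For \eqref{eq:vort} we ask that $\omega$ and $u\omega$ be locally integrable and that, for every $\zeta\in C_c^\infty([0,\infty)\times\R^2)$,
\begin{equation}\label{eq:weakw}
\int_{\R^2}\omega_0\,\zeta(0,\cdot)\,dx+\int_0^\infty\!\!\int_{\R^2}\omega\,(\del_t\zeta+u\cdot\nabla\zeta)\,dx\,dt=0.
\end{equation}

The classical theory gives existence and uniqueness for $\omega_0\in L^1\cap L^\infty$ (Yudovich \cite{Yud63}). It gives existence for $\omega_0\in L^1\cap L^p$, $p>1$ (DiPerna--Majda \cite{DM87}), and for vortex sheets of one sign (Delort \cite{Del91}). It does not reach the homogeneous data $\omega_0=r^{-1/\mu}\mathring\omega(\theta)$, where $(r,\theta)$ are polar coordinates and $\theta\in\T=\R/2\pi\mathbb Z$. For these, scaling suggests a \emph{self-similar solution}
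\begin{equation}\label{eq:ss}
\omega(t,x)=t^{-1}\Omega(t^{-\mu}x),\quad u(t,x)=t^{\mu-1}U(t^{-\mu}x),\quad \psi(t,x)=t^{2\mu-1}\Psi(t^{-\mu}x).
\end{equation}

\subsection{Self-similar spirals and the main result}
The simplest example is the steady power-law vortex $\Omega=Cr^{-1/\mu}$, for which the integral curves of $U-\mu x$ are algebraic spirals. Elling \cite{Ell13,Ell16} perturbed it in coordinates adapted to these curves. For $\mu>\frac23$ he obtained solutions with $N$-fold rotational symmetry, provided $N$ is large. Jeon \cite{Jeo23} treated large $N$ under a condition of the type \eqref{eq:small} below. Shao, Wei and Zhang \cite{SWZ25} reached every $N\geq2$ and every $\mu>\frac12$, for $\mathring\omega$ close to a nonzero constant in $L^1$. Garc\'ia and G\'omez-Serrano \cite{GG24} found related spirals for the generalized SQG equations.

For $\mu>1$, Choi dispensed with symmetry altogether. Such flows resemble the spirals in the numerical non-uniqueness scenario of Bressan and Shen \cite{BS21}. Our purpose is to give a simpler proof of Choi's result.

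\begin{mainthm}[Choi \cite{Cho25}]
For each $\mu>1$ there is $\epsilon>0$ with the following property. Let $\mathring\omega\in L^1(\T)$ be a real function whose Fourier coefficients obey
\begin{equation}\label{eq:small}
\sum_{n\neq0}|n|^{-\frac12}|\hat{\mathring\omega}_n|\leq\epsilon|\hat{\mathring\omega}_0|.
\end{equation}
Then \eqref{eq:euler} and \eqref{eq:vort} have weak solutions $u\in C([0,\infty);L^2_\loc)$ and $\omega\in C([0,\infty);L^1_\loc)$ such that
\begin{itemize}
\item the initial values are $\omega_0=r^{-1/\mu}\mathring\omega(\theta)$ and $u_0=\nabla^\perp\Delta^{-1}\omega_0$;
\item $\omega$ and $u$ have the form \eqref{eq:ss}, with $\Omega\in L^1_\loc(\R^2)$ and with $U$ continuous and divergence-free.
\end{itemize}
\end{mainthm}

\noindent\textit{Remark 1.} As in \cite{Cho25}, $\Delta^{-1}\omega_0$ stands for $\psi_0=r^{2-1/\mu}\mathring\psi(\theta)$, where $\mathring\psi''+(2-\frac1\mu)^2\mathring\psi=\mathring\omega$. Because $1<2-\frac1\mu<2$, this determines a unique $\mathring\psi\in W^{2,1}(\T)\subset C^1(\T)$.

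\smallskip
\noindent\textit{Remark 2.} The proof also yields the spiral structure. The punctured plane is foliated by integral curves of $U-\mu x$ of the form $\theta=\phi+\beta$, $r\sim\beta^{-\mu}$, $0<\beta<\infty$, one for each $\phi\in\T$. If $\mathring\omega\in L^q$ with $1\leq q<2\mu$, it gives $\omega\in C([0,\infty);L^q_\loc)$ as well.

\subsection{Relation to earlier proofs}
We keep the framework of \cite{Ell16,Cho25}: adapted coordinates, Wiener-type algebras, and the implicit function theorem. The difficulty in this framework is to invert the linearized operator, which on each angular mode $n$ is a differential operator of third order. Elling did so by a perturbation argument that needs $|n|$ large. To reach the low modes, Choi, building on \cite{SWZ25}, constructs with cutoffs a principal part having variable coefficients, and defines the function spaces through its factors. The remainder is shown to be compact, a kernel is excluded by the Frobenius method and the asymptotics of ${}_2F_2$ functions, and the Fredholm alternative concludes the argument.

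None of these steps is needed here. We factor out an operator with \emph{constant} coefficients, and what is left is $I-K_nT_n^{-1}$. Here $T_n$ is a first-order transport operator and $K_n$ is convolution with a sum of two exponentials. Integrating these exponentials gives
\[
\norm{K_nT_n^{-1}}\leq1-\frac1{8\mu}\qquad\text{for all }|n|\geq2 .
\]
For $n=\pm1$ we have the identity $(T_n-K_n)A=BT_n$, with two explicit invertible convolution operators $A$ and $B$.

This identity has precedents. It is classical that the first angular mode around a circular vortex can be solved by quadrature; see Smith and Rosenbluth \cite{SR90}. Recently Binz and Coiculescu \cite{BC26} conjugated the Eulerian linearization at the power-law vortex to a transport operator on weighted $L^q$ spaces, $1<q<\infty$. Their multipliers are ratios of Gamma functions. These are rational when $|n|=1$ and $\mu>1$, and our identity is the counterpart of that case in adapted coordinates.

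Self-similar solutions from large data have now been constructed by Choi \cite{Cho26} and by Hou, Qin, Song and Zhang \cite{HQSZ26}. Both works concern the range $\frac12<\mu<1$ and require more than integrability of $\mathring\omega$, so they do not contain the Main Theorem. The proof below uses no result of any of the papers cited.

\section{Self-similar Equations in Adapted Coordinates}\label{sec:coord}
Fix $\mu>1$ and put $b\triangleq2\mu-1$. The equations for the profiles in \eqref{eq:ss} are
\begin{equation}\label{eq:profile}
\nabla\cdot\big((U-\mu x)\Omega\big)+b\,\Omega=0,\qquad U=\nabla^\perp\Psi,\qquad\Delta\Psi=\Omega .
\end{equation}
Elling labels an integral curve of $U-\mu x$ by the angle $\phi$ at which it arrives from infinity, and parametrizes it by the angle $\beta$ through which it has turned. We use his coordinates as an ansatz, with $s=\log\beta$ and $\theta$ as the independent variables. On the cylinder $(s,\theta)\in\R\times\T$, write
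\[
\beta=e^s,\qquad\phi=\theta-\beta,\qquad D=\del_s,\qquad S=\del_s+\beta\del_\theta,\qquad T=S+1 .
\]
Thus $S$ is the derivative $d/ds$ along the curves $\phi=\text{const}$. Subscripts $s$ and $\theta$ denote partial derivatives on the cylinder. With an unknown function $f(s,\theta)$ we associate
\begin{equation}\label{eq:hjk}
g=Tf,\qquad h=bf-Sf=2\mu f-g,\qquad j=bf-f_s,\qquad k=h-\frac{h_s}{2\mu}.
\end{equation}
These depend linearly on $f$, and
\begin{equation}\label{eq:diff}
k-j=f-g+\frac{g_s}{2\mu},\qquad j-h=\beta f_\theta .
\end{equation}
Suppose that
\begin{equation}\label{eq:adm}
f,g\in C^1(\R\times\T)\qquad\text{and}\qquad\tfrac12\leq h,j,k\leq2 .
\end{equation}
Given $\Gamma\in L^1(\T)$, define the radius and the profiles by
\begin{equation}\label{eq:ansatz}
r=\beta^{-\mu}h^{\frac12},\qquad\Psi=\mu\beta^{-b}f,\qquad U=\nabla^\perp\Psi,\qquad\Omega=\beta j^{-\frac1{2\mu}}\,\Gamma(\phi).
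\end{equation}
We have $(\log r)_s=-\mu k/h\leq-\mu/4$ and $(\log r)_\theta=h_\theta/(2h)$. Hence $(s,\theta)\mapsto x=(r\cos\theta,r\sin\theta)$ is a $C^1$-diffeomorphism onto $\R^2\setminus\{0\}$, and
\begin{equation}\label{eq:chain}
r\del_r=-\frac h{\mu k}\del_s,\qquad\del_\theta|_r=\del_\theta+\frac{h_\theta}{2\mu k}\del_s,\qquad dx=\mu\beta^{-2\mu}k\,ds\,d\theta .
\end{equation}
Since $\Psi_s=-\mu\beta^{-b}j$, it follows that
\begin{equation}\label{eq:PQ}
r\del_r\Psi=\beta^{-b}P,\quad\del_\theta|_r\Psi=\beta^{-b}Q,\qquad\text{where}\quad P=\frac{hj}k,\quad Q=\mu f_\theta-\frac{jh_\theta}{2k}.
\end{equation}

The derivatives of $\theta$ and $\Psi$ along $U-\mu x$ are $r^{-1}\del_r\Psi=\beta j/k$ and $-\mu r\del_r\Psi=-\mu\beta^{-b}hj/k$. On the other hand, $S\theta=\beta$ and $S\Psi=-\mu\beta^{-b}h$. As $d\theta$ and $d\Psi$ are independent,
\begin{equation}\label{eq:char}
(U-\mu x)\cdot\nabla=\frac jk\,S .
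\end{equation}
We will deduce in Lemma \ref{lem:profile} that the first equation of \eqref{eq:profile} holds automatically. For Poisson's equation, take $\zeta\in C^1_c(\R^2\setminus\{0\})$. By \eqref{eq:chain} and \eqref{eq:PQ},
\begin{equation}\label{eq:poisson}
\int_{\R^2}\nabla\Psi\cdot\nabla\zeta+\Omega\zeta\,dx=\iint_{\R\times\T}\beta^{-b}\big(-\cN_1\zeta_s+\cN_2\zeta_\theta+\Gamma(\phi)\cN_3\zeta\big)\,ds\,d\theta,
\end{equation}
where
\[
\cN_1=P-\frac{h_\theta Q}{2h},\qquad\cN_2=\frac{\mu kQ}h,\qquad\cN_3=\mu k\,j^{-\frac1{2\mu}}.
\]
The equation to be solved is therefore
\begin{equation}\label{eq:main}
(b-D)\cN_1+\del_\theta\cN_2-\Gamma(\phi)\cN_3=0\qquad\text{in }\mathcal D'(\R\times\T).
\end{equation}

\subsection{The radial solution}
For the constant $f=g=g_*\triangleq1/b$ we find $h=j=k=1$ and $(\cN_1,\cN_2,\cN_3)=(1,0,\mu)$. So \eqref{eq:main} holds with $\Gamma=\Gamma_*\triangleq b/\mu$. This is the power-law vortex $\Omega=\Gamma_*r^{-1/\mu}$.

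\subsection{Organization of the proof}
The Main Theorem will follow by rescaling from the next two statements. The spaces $X$, $Y$ and the operator $T^{-1}$ are defined in Section \ref{sec:spaces}.

\begin{theorem}\label{thm:adapted}
If $\Gamma\in L^1\cap X$ and $\norm{\Gamma-\Gamma_*}_X$ is small enough, depending only on $\mu$, then there is $g\in Y$ such that $f=T^{-1}g$ satisfies \eqref{eq:adm} and \eqref{eq:main}.
\end{theorem}

\begin{theorem}\label{thm:physical}
For such $\Gamma$ and $f$, formulas \eqref{eq:ansatz} and \eqref{eq:ss} define a solution with all the properties in the Main Theorem, where $\mathring\omega=\Gamma$.
\end{theorem}

We linearize \eqref{eq:main} in Section \ref{sec:lin} and invert the result in Section \ref{sec:inv}. The two theorems are proved in Sections \ref{sec:nonlin} and \ref{sec:recover}.

\subsection{The linearized operator}\label{sec:lin}
Let $f,g,h,j,k$ now denote variations about the radial solution. By \eqref{eq:hjk} and \eqref{eq:diff}, the variations of $\cN_1,\cN_2,\cN_3$ are
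\begin{align*}
\dot\cN_1&=h+j-k=bf-\frac{g_s}{2\mu},\qquad\dot\cN_2=\mu\Big(\mu f_\theta-\frac{h_\theta}2\Big)=\frac\mu2g_\theta,\\
\dot\cN_3&=\mu k-\frac j2=\mu(f-g)+\frac{g_s}2+\frac b2(b-D)f .
\end{align*}
Using $2\mu=b+1$, we obtain
\[
\cL g\triangleq2\mu\big((b-D)\dot\cN_1+\del_\theta\dot\cN_2-\Gamma_*\dot\cN_3\big)=\big((b-D)^2+b+\mu^2\del_\theta^2\big)g-b(D+1)f .
\]
Expand $g=\sum_n\hat g_n(s)e^{\ii n\theta}$, and likewise $f$. Then $\hat g_n=T_n\hat f_n$ with $T_n=D+1+\ii n\beta$. In particular $\hat g_0=(D+1)\hat f_0$, so
\begin{equation}\label{eq:Ln}
\widehat{(\cL g)}_0=(b-D)^2\hat g_0,\qquad\widehat{(\cL g)}_n=\big((b-D)^2-\nu_n^2\big)\hat g_n-b(D+1)\hat f_n\quad(n\neq0).
\end{equation}
Here $\nu_n\triangleq(\mu^2n^2-b)^{1/2}$, the exponent that governs large $\beta$ in \cite{Cho25}. We set $\nu_0\triangleq0$, and note that
\begin{equation}\label{eq:nu}
\nu_{\pm1}=\mu-1,\qquad\nu_n^2\geq b^2+b+1>(b+\tfrac12)^2\quad\text{for }|n|\geq2 .
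\end{equation}

\section{Function Spaces}\label{sec:spaces}
Set $\delta\triangleq\frac1{8\mu}$ and $\langle n\rangle=1+|n|$. Until Section \ref{sec:recover}, constants implicit in $\lesssim$ depend only on $\mu$. The following spaces are variants of those in \cite{Ell16,Cho25}.
\begin{itemize}
\item $\cC$ consists of the continuous $v:\R\to\mathbb C$ with $\norm v\triangleq\sup_s(1+\beta)^\delta|v(s)|<\infty$. A norm without subscript is this norm or the corresponding operator norm.
\item $\cA^\sigma$ consists of the real distributions $m$ on $\T$ with $\sum_n\langle n\rangle^\sigma|\hat m_n|<\infty$.
\item $\cA^\sigma\cC$ consists of the real distributions $v$ on $\R\times\T$ with $\sum_n\langle n\rangle^\sigma\norm{\hat v_n}<\infty$.
\end{itemize}
From these we build the Banach spaces
\begin{gather*}
X=\cA^{-\frac12},\qquad V=\cA^{\frac12}\cC,\qquad Y=\R\oplus\{v:\ v,v_s,v_\theta\in V\},\\
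\tilde V=V\oplus\{m(\phi):m\in\cA^{\frac12}\},\qquad Z=\cA^{-\frac12}\cC\oplus\{m(\phi):m\in\cA^{-\frac12}\},
\end{gather*}
each normed by the sum of the norms involved. The summand $\R$ stands for the constant functions. The sums are direct, because the $n$-th coefficient of $m(\phi)$ is $\hat m_ne^{-\ii n\beta}$, whereas elements of $\cC$ vanish at $s=+\infty$. We have continuous inclusions $Y\subset\R\oplus V\subset\tilde V\subset C_b(\R\times\T)$ and $\tilde V\subset Z$. Also, $\del_\theta:\tilde V\to Z$ is bounded.

\subsection{Products}
\begin{prop}\label{prop:prod}
$\tilde V$ is a Banach algebra with unit, and multiplication is bounded from $\tilde V\times V$ to $V$ and from $\tilde V\times Z$ to $Z$.
\end{prop}
\begin{proof}
Multiplication is convolution of Fourier coefficients. Apply $\langle n+l\rangle^{\pm1/2}\leq\langle n\rangle^{1/2}\langle l\rangle^{\pm1/2}$ and $\norm{vw}\leq\norm v\sup|w|$, and note that a product of functions of $\phi$ is a function of $\phi$.
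\end{proof}

\subsection{The operators \texorpdfstring{$G$ and $T^{-1}$}{G and the inverse of T}}
For real $a\neq0$ and bounded continuous $v$, the only bounded solution of $(a-D)w=v$ is $w=R_av$, where
\[
R_av(s)=\int_0^\infty e^{-at}v(s+t)\,dt\quad(a>0),\qquad R_av(s)=-\int_0^\infty e^{at}v(s-t)\,dt\quad(a<0).
\]
Being convolutions, these operators also act on derivatives of bounded functions, and they commute with $D$ and with one another. They satisfy
\begin{equation}\label{eq:res}
DR_a=aR_a-I,\qquad R_a-R_c=(c-a)R_aR_c .
\end{equation}
Since $1\leq(1+e^{s+t})/(1+e^s)\leq e^t$ for $t\geq0$,
\begin{equation}\label{eq:Rnorm}
\norm{R_a}\leq\frac1a\quad(a>0),\qquad\norm{R_a}\leq\frac1{|a|-\delta}\quad(a<-\delta).
\end{equation}
By \eqref{eq:nu}, $b-\nu_n$ is positive for $|n|\leq1$ and less than $-\frac12$ for $|n|\geq2$. We can thus invert $(b-D)^2-\nu_n^2$ and $T_n$ on bounded functions by
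\[
G_n\triangleq R_{b-\nu_n}R_{b+\nu_n},\qquad T_n^{-1}v\triangleq-e^{-\ii n\beta}R_{-1}(e^{\ii n\beta}v).
\]
From \eqref{eq:res} and \eqref{eq:Rnorm},
\begin{equation}\label{eq:bounds}
\langle n\rangle\norm{R_{b\pm\nu_n}}+\norm{DR_{b\pm\nu_n}}\lesssim1,\qquad\norm{T_n^{-1}}\leq\frac1{1-\delta}.
\end{equation}
We write $G$, $T^{-1}$ and $R_\pm$ for the operators that act on the $n$-th mode by $G_n$, $T_n^{-1}$ and $R_{b\pm\nu_n}$.

\begin{lemma}\label{lem:G}
The operators $G:Z\to Y$ and $DG:\R\oplus V\to Y$ are bounded.
\end{lemma}
\begin{proof}
The operators $R_\pm$ send constants to constants. By \eqref{eq:bounds}, $R_-:\R\oplus V\to Y$ is bounded and $DR_+$ is bounded on $\R\oplus V$. This settles $DG=R_-DR_+$. For $G=R_-R_+$ it remains to bound $R_+:Z\to\R\oplus V$. On $\cA^{-1/2}\cC$ this is \eqref{eq:bounds} again. For the functions $m(\phi)$, let $n\neq0$ and $a=b+\nu_n$. Estimating directly, and after one integration by parts, gives
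\[
|R_ae^{-\ii n\beta}|=\bigg|\int_1^\infty\tau^{-a-1}e^{-\ii n\beta\tau}\,d\tau\bigg|\leq\min\Big\{\frac1a,\frac2{|n|\beta}\Big\}.
\]
Hence $\norm{R_ae^{-\ii n\beta}}\lesssim\langle n\rangle^{-1}$, as required.
\end{proof}

\begin{lemma}\label{lem:T}
Let $g\in Y$ and $f=T^{-1}g$. Then $f\in C^1$ and
\[
\norm{f-g}_V+\norm{f_\theta}_V+\norm{f_s}_{\tilde V}\lesssim\norm g_Y .
\]
Moreover, $f+f_s$ is $C^1$ along every curve $\phi=\text{const}$, and $S(f+f_s)=g_s$.
\end{lemma}
\begin{proof}
Since $T^{-1}1=1$, we may assume $g\in V$. Then \eqref{eq:bounds} bounds $f$ and $f_\theta$ in $V$. The $n$-th coefficient of $f+f_s$ is $v_n=\hat g_n-\ii n\beta\hat f_n$. From $(D+\ii n\beta)(\beta\hat f_n)=\beta\hat g_n$ we get $(D+\ii n\beta)v_n=\hat g_n'$. So there is a constant $\hat m_n$ such that
\begin{equation}\label{eq:vn}
e^{\ii n\beta}v_n(s)=\hat m_n-\int_s^\infty e^{\ii ne^\sigma}\hat g_n'(\sigma)\,d\sigma .
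\end{equation}
For $s\geq0$ the integral has modulus at most $\delta^{-1}\beta^{-\delta}\norm{\hat g_n'}$. For $s\leq0$ the definition of $v_n$ gives $|v_n|\lesssim\langle n\rangle\norm{\hat g_n}$. Using both at $s=0$ bounds $\hat m_n$, and therefore
\[
|\hat m_n|+\norm{v_n-\hat m_ne^{-\ii n\beta}}\lesssim\langle n\rangle\norm{\hat g_n}+\norm{\hat g_n'} .
\]
Summing with weights $\langle n\rangle^{1/2}$ bounds $f+f_s$ in $\tilde V$. In particular $f_s$ and $f_\theta$ are continuous. For the last claim, multiply \eqref{eq:vn} by $e^{\ii n\phi}$ and sum. This gives $(f+f_s)(s,\phi+e^s)=m(\phi)-\int_s^\infty g_s(\sigma,\phi+e^\sigma)\,d\sigma$.
\end{proof}

\section{Inverting the Linearized Operator}\label{sec:inv}
Applying $G$ to \eqref{eq:Ln} gives $G\cL=I-KT^{-1}$, where $K$ acts on the $n$-th mode by
\[
K_0=0,\qquad K_n=b(D+1)G_n\quad(n\neq0).
\]

\begin{theorem}\label{thm:linear}
The operator $I-KT^{-1}$ is an isomorphism of $Y$.
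\end{theorem}

\subsection{The modes \texorpdfstring{$|n|\geq2$}{|n|>1}}
\begin{lemma}\label{lem:high}
If $|n|\geq2$, then $\norm{K_nT_n^{-1}}\leq1-\delta$.
\end{lemma}
\begin{proof}
Write $\nu=\nu_n$. By \eqref{eq:res}, $G_n=\frac1{2\nu}(R_{b-\nu}-R_{b+\nu})$ and
\[
K_n=\frac b{2\nu}\Big((b+1-\nu)R_{b-\nu}-(b+1+\nu)R_{b+\nu}\Big).
\]
Since $\nu-b>\frac12$, we have $\nu-b-\delta\geq(1-2\delta)(\nu-b)$. Thus \eqref{eq:Rnorm} yields
\[
(1-2\delta)\norm{K_n}\leq\frac b{2\nu}\bigg(\Big|1-\frac1{\nu-b}\Big|+1+\frac1{\nu+b}\bigg).
\]
If $\nu\leq b+1$, the right side equals $b/(\nu^2-b^2)$, which is at most $b/(b+1)$ by \eqref{eq:nu}. If $\nu\geq b+1$, it is at most $b/\nu\leq b/(b+1)$. Now $b/(b+1)=1-4\delta\leq(1-2\delta)^2$. Hence $\norm{K_n}\leq1-2\delta\leq(1-\delta)^2$, and \eqref{eq:bounds} finishes the proof.
\end{proof}

\subsection{The modes \texorpdfstring{$n=\pm1$}{n=1 and n=-1}}
Here the hypothesis $\mu>1$ is essential. Define
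\[
A=I+bR_{\mu-1},\qquad B=I+bR_\mu .
\]
By \eqref{eq:res} these are invertible on $\cC$, with $A^{-1}=I-bR_{3\mu-2}$ and $B^{-1}=I-bR_{3\mu-1}$.

\begin{lemma}\label{lem:one}
If $n=\pm1$, then $I-K_nT_n^{-1}$ is invertible on $\cC$, with inverse $I+K_nAT_n^{-1}B^{-1}$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the set of $v\in\cC\cap C^1$ with $v'=O(1+\beta)$. It contains $T_n^{-1}\cC$ and is preserved by $A$ and $A^{-1}$. Since $\mu>1$, the integrals defining $B$ and $B^{-1}$ converge absolutely on continuous functions of size $O(1+\beta)$. They remain inverse to each other on such functions, and $DB=BD$ on $\mathcal E$.

We have $G_n=R_\mu R_{3\mu-2}$. By \eqref{eq:res}, $R_{3\mu-2}A=R_{\mu-1}$, and so $G_nA=R_\mu R_{\mu-1}=R_{\mu-1}-R_\mu$. This says that $(I-bG_n)A=B$. The integral formula for $R_a$ with $a>0$ shows that $\beta R_{\mu-1}v=R_\mu(\beta v)$, that is, $\beta Av=B(\beta v)$. Therefore
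\[
(T_n-K_n)Av=(D+1)(I-bG_n)Av+\ii n\beta Av=BT_nv\qquad\text{for }v\in\mathcal E .
\]
It follows that for $w\in\cC$ the equation $(T_n-K_n)f=w$ has exactly one solution $f\in\mathcal E$, namely $f=AT_n^{-1}B^{-1}w$. Its solutions correspond to the solutions $g\in\cC$ of $g-K_nT_n^{-1}g=w$ through $f=T_n^{-1}g$ and $g=w+K_nf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
On the mode $n=0$ the operator is the identity. For $|n|\geq2$, Lemma \ref{lem:high} and the Neumann series give $\norm{(I-K_nT_n^{-1})^{-1}}\leq1/\delta$. Together with Lemma \ref{lem:one}, this shows that $I-KT^{-1}$ is an isomorphism of $\R\oplus V$. (Real functions stay real, since the operators for $n$ and $-n$ are complex conjugates.) By \eqref{eq:bounds} and Lemma \ref{lem:G}, $KT^{-1}:\R\oplus V\to Y$ is bounded. So for $w\in Y$, the unique solution $g\in\R\oplus V$ of $g=w+KT^{-1}g$ lies in $Y$, and $\norm g_Y\lesssim\norm w_Y$.
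\end{proof}

\section{Proof of the Main Results}
\subsection{The nonlinear problem: proof of Theorem \ref{thm:adapted}}\label{sec:nonlin}
Let $g\in Y$ and $f=T^{-1}g$. By Lemma \ref{lem:T}, \eqref{eq:hjk} and \eqref{eq:diff}, the quantities
\[
h\in\R\oplus V,\qquad f_\theta,\ h_\theta,\ k-j\in V,\qquad j,\ k\in\tilde V
\]
are bounded linear functions of $g$. Restrict $g$ to a ball about $g_*$ on which $h,j,k$ stay within $\frac12$ of $1$ in $\tilde V$. Then \eqref{eq:adm} holds, and $h^{-1}$, $k^{-1}$, $j^{-1/(2\mu)}$ are given by convergent power series in the algebra $\tilde V$. Hence $Q$, $\cN_2$ and $\cN_3$ are smooth functions of $g$ with values in $\tilde V$. Since $V\cdot\tilde V\subset V$,
\[
\cN_1=h-(k-j)\frac hk-h_\theta\frac Q{2h}
\]
is a smooth function of $g$ with values in $\R\oplus V$. Proposition \ref{prop:prod} and Lemma \ref{lem:G} now show that
\[
\cF(\Gamma,g)\triangleq2\mu\Big((b-D)G\cN_1+G\big(\del_\theta\cN_2-\Gamma(\phi)\cN_3\big)\Big)
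\]
is a smooth map from a neighborhood of $(\Gamma_*,g_*)$ in $X\times Y$ to $Y$. It vanishes at $(\Gamma_*,g_*)$, where its derivative in $g$ is $G\cL=I-KT^{-1}$. By Theorem \ref{thm:linear} and the implicit function theorem, for every $\Gamma$ near $\Gamma_*$ in $X$ there is $g$ in our ball with $\cF(\Gamma,g)=0$.

If also $\Gamma\in L^1$, the product $\Gamma(\phi)\cN_3$ in $Z$ is the pointwise product, because $\cN_3(s,\cdot)$ has an absolutely convergent Fourier series. Applying $(b-D)^2-\nu_n^2$ to the $n$-th mode of $\cF(\Gamma,g)=0$, we see that every Fourier coefficient of the left side of \eqref{eq:main} vanishes. This proves \eqref{eq:main}.\qed

\subsection{Return to the physical variables: proof of Theorem \ref{thm:physical}}\label{sec:recover}
Constants may now depend on $\Gamma$ and $f$. We have $r\sim\beta^{-\mu}$, and $f,P,Q$ are bounded. So \eqref{eq:ansatz}--\eqref{eq:PQ} give, for some $c>0$,
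\begin{equation}\label{eq:size}
|\Psi|+r|\nabla\Psi|\lesssim r^{2-\frac1\mu},\qquad\int_{|x|<\rho}|\Omega|\,dx\lesssim\norm\Gamma_{L^1}\int_{c\rho^{-1/\mu}}^\infty\beta^{-b-1}\,d\beta\lesssim\rho^{2-\frac1\mu}.
\end{equation}
As $\mu>1$, the function $\Psi$ extends to an element of $C^1(\R^2)$. Thus $U$ is continuous and divergence-free, and $\Omega\in L^1_\loc(\R^2)$. By \eqref{eq:char}, the integral curves of $U-\mu x$ are the spirals described in Remark 2.

\begin{lemma}\label{lem:profile}
The equations \eqref{eq:profile} hold in $\mathcal D'(\R^2)$.
\end{lemma}
\begin{proof}
Since $\cN_1$, $\cN_2$ and $\Gamma(\phi)\cN_3$ are locally integrable, \eqref{eq:main} may be tested against $C^1_c$ functions. By \eqref{eq:poisson}, $\Delta\Psi=\Omega$ away from the origin. Cutting off a test function $\zeta$ in the disc $|x|<\rho$ changes $\int\nabla\Psi\cdot\nabla\zeta+\Omega\zeta\,dx$ by $O(\rho^{2-1/\mu})$, by \eqref{eq:size}. Hence $\Delta\Psi=\Omega$ on $\R^2$.

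Next, $j=2\mu f-(f+f_s)$, so Lemma \ref{lem:T} and \eqref{eq:diff} give $Sj=2\mu(g-f)-g_s=2\mu(j-k)$. The function $E=\beta^{-b}j^{b/(2\mu)}$ therefore satisfies
\[
SE=-b\,\frac kj\,E,\qquad\Omega\,dx=\mu\,\Gamma(\phi)\,\frac kj\,E\,ds\,d\theta .
\]
For $\zeta\in C_c^\infty(\R^2)$, we use \eqref{eq:char} and integrate in the variables $(s,\phi)$ to obtain
\begin{equation}\label{eq:transport}
\int_{\R^2}\Omega\,\big((U-\mu x)\cdot\nabla\zeta-b\zeta\big)\,dx=\mu\int_\T\Gamma(\phi)\int_\R S(E\zeta)\,ds\,d\phi=0 .
\end{equation}
The inner integral vanishes because $\zeta=0$ near $s=-\infty$ and $E\to0$ as $s\to+\infty$.
\end{proof}

Define $\omega,u,\psi$ by \eqref{eq:ss}, and let $\omega_0,u_0,\psi_0$ be the data associated with $\mathring\omega=\Gamma$.

\begin{lemma}\label{lem:data}
As $t\to0+$, we have $u(t)\to u_0$ in $L^2_\loc$. Also $\omega(t)\to\omega_0$ in $L^q_\loc$ for $q=1$, and for any $q\in(1,2\mu)$ such that $\Gamma\in L^q$.
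\end{lemma}
\begin{proof}
In the coordinates $(s,\theta)$ we have $\omega_0=\beta h^{-1/(2\mu)}\Gamma(\theta)$. Put
\[
\eta(\beta)=\int_\T\big|j^{-\frac1{2\mu}}\Gamma(\theta-\beta)-h^{-\frac1{2\mu}}\Gamma(\theta)\big|^q\,d\theta .
\]
This function is bounded. It tends to $0$ as $\beta\to0$, because $j-h=O(\beta)$ by \eqref{eq:diff} and translation is continuous in $L^q(\T)$. The homogeneity of $\omega_0$, formula \eqref{eq:chain} and the substitution $\beta=t\tau$ give
\[
\int_{|x|<\rho}|\omega(t)-\omega_0|^q\,dx=t^{2\mu-q}\int_{|x|<\rho t^{-\mu}}|\Omega-\omega_0|^q\,dx\lesssim\int_{c\rho^{-1/\mu}}^\infty\eta(t\tau)\,\tau^{q-2\mu-1}\,d\tau .
\]
The right side tends to $0$ by dominated convergence.

For the velocity we follow the argument of \cite{SWZ25,Cho25}. The pair $\psi_0,\omega_0$ also obeys bounds of the form \eqref{eq:size}, so $\Delta\psi_0=\omega_0$ on all of $\R^2$, as in Lemma \ref{lem:profile}. Thus $w(t)=\psi(t)-\psi_0$ satisfies $|w|+r|\nabla w|\lesssim r^{2-1/\mu}$ uniformly in $t$, and $\Delta w(t)\to0$ in $L^1_\loc$. By the Arzel\`a--Ascoli theorem, the family $w(t)$ is precompact for locally uniform convergence. Any limit point as $t\to0$ is harmonic and bounded by $Cr^{2-1/\mu}$. It is affine because $2-\frac1\mu<2$, and then zero because $2-\frac1\mu>1$. So $w(t)\to0$ locally uniformly. Finally, for $0\leq\chi\in C_c^\infty(\R^2)$,
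\[
\int_{\R^2}\chi|u(t)-u_0|^2\,dx=\int_{\R^2}\chi|\nabla w|^2\,dx=-\int_{\R^2}w\,(\chi\Delta w+\nabla\chi\cdot\nabla w)\,dx\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:physical}]
Dilations act continuously on $L^q_\loc$ for $q<\infty$. With Lemma \ref{lem:data}, this gives $u\in C([0,\infty);L^2_\loc)$ and $\omega\in C([0,\infty);L^1_\loc)$, with the stated initial values. By \eqref{eq:size}, $|u(t,x)|\lesssim|x|^{1-1/\mu}$, so $u\omega$ is locally integrable up to $t=0$.

Let $\zeta\in C_c^\infty([0,\infty)\times\R^2)$. For $t>0$ we have $\int\omega\zeta\,dx=t^b\int\Omega(y)\zeta(t,t^\mu y)\,dy$. Differentiating, and applying \eqref{eq:transport} to $y\mapsto\zeta(t,t^\mu y)$, we find
\[
\frac d{dt}\int_{\R^2}\omega\zeta\,dx=\int_{\R^2}\omega\,(\del_t\zeta+u\cdot\nabla\zeta)\,dx .
\]
Integration in time yields \eqref{eq:weakw}.

Every test field in \eqref{eq:weaku} has the form $\varphi=\nabla^\perp\zeta$ for such a $\zeta$. At each time $t\geq0$,
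\[
\int_{\R^2}u\cdot\nabla^\perp\zeta\,dx=-\int_{\R^2}\omega\zeta\,dx,\qquad\int_{\R^2}(u\otimes u):\nabla\nabla^\perp\zeta\,dx=-\int_{\R^2}\omega\,u\cdot\nabla\zeta\,dx .
\]
Indeed, these identities hold for any smooth divergence-free field and its curl. They pass to $u$ by mollification, since $u$ is continuous in $x$ and $\omega\in L^1_\loc$. The first also holds with $\del_t\zeta$ in place of $\zeta$. Hence \eqref{eq:weaku} follows from \eqref{eq:weakw}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\hat{\mathring\omega}_0=0$, then \eqref{eq:small} forces $\mathring\omega=0$, and we take the zero solution. Otherwise we use the symmetries $\psi\mapsto\lambda\psi(\lambda t,x)$, $\lambda>0$, and $\psi\mapsto-\psi(t,x_1,-x_2)$ of the Euler equations. They replace $\mathring\omega(\theta)$ by $\lambda\mathring\omega(\theta)$ and $-\mathring\omega(-\theta)$, and they preserve both \eqref{eq:small} and the conclusions of the theorem. We may therefore assume $\hat{\mathring\omega}_0=\Gamma_*$. Then \eqref{eq:small} gives $\norm{\mathring\omega-\Gamma_*}_X\leq\epsilon\Gamma_*$. For $\epsilon$ small in terms of $\mu$, Theorems \ref{thm:adapted} and \ref{thm:physical} apply with $\Gamma=\mathring\omega$.
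\end{proof}

\end{document}
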